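\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Counting independent sets in percolated graphs via random containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geisler, Kang, Sarantis, and Wdowinski found an asymptotic expansion for the expected hard-core partition function of a percolated $d$-regular bipartite graph with suitable vertex-expansion. We give a short, self-contained proof of their theorem. The containers are built in one step, by letting each vertex test two random neighbors, and neither Sapozhenko's approximations nor entropy inequalities are needed. The proof also widens the range of the fugacity $\lam$ and the retention probability $p$, from $\lam p\ge C\log^{3/2}d/d^{1/2}$ at best to $\lam p\ge C\log^2 d/d$.

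\vspace{0.3cm}
\noindent\textbf{Keywords.} independent sets, percolation, graph containers, cluster expansion
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
The hard-core partition function $Z_G(\lam)$ of a graph $G$ is the sum of $\lam^{|I|}$ over its independent sets $I$. For the hypercube $Q^d$, the asymptotics at $\lam=1$ are due to Korshunov and Sapozhenko \cite{KoSa}. Galvin \cite{Ga11} treated fugacities down to order $\log d/d^{1/3}$ and conjectured that his estimates persist down to $1/d$, up to logarithmic factors. Jenssen and Perkins \cite{JP} refined these estimates to a full expansion, and Jenssen, Malekshahian, and Park \cite{JMP} reached fugacities of order $\log^2d/d^{1/2}$. Recently, Hadas and Peled \cite{HP} proved long-range order and an upper bound on the free energy for $\lam\ge C\log d/d$, though not with the precision of these expansions.

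Let $G_p$ be the random subgraph in which the edges of $G$ survive independently with probability $p$. A vertex set $I$ spanning the edge set $E(I)$ is independent in $G_p$ with probability $(1-p)^{|E(I)|}$, where $0^0=1$. Hence
\begin{equation}\label{eq:ising}
\E[Z_{G_p}(\lam)]=\sum_{I\subseteq V(G)}\tilde\om(I),\qquad\text{where}\quad \tilde\om(I)\coloneqq\lam^{|I|}(1-p)^{|E(I)|}.
\end{equation}
The right-hand side is an antiferromagnetic Ising partition function. Kronenberg and Spinka \cite{KrSp} used this identity to expand $\E[Z_{Q^d_p}(\lam)]$. Geisler, Kang, Sarantis, and Wdowinski \cite{GKSW} then proved such an expansion for a general class of bipartite graphs and a wider range of parameters.

\subsection{Main themes and results}
Our purpose is to give a simple proof of the main theorem of \cite{GKSW}. The argument needs fewer hypotheses than the original, and we state the theorem accordingly.

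\subsubsection{Vertex-isoperimetry}
The following is the isoperimetric part of Property I in \cite{GKSW}.

\begin{definition}
Let $C_1,\dots,C_5>0$ be constants with $C_3\ge C_5+2$. A $d$-regular bipartite graph with $n$ vertices and sides $\cO,\cE$ has \textbf{Property Ia} if each set $X$ lying in one side satisfies
\begin{enumerate}
\item[\upshape(1)] $|N(X)|\ge(d-C_1|X|)|X|$;
\item[\upshape(2)] $|N(X)|\ge d|X|/C_2$, provided that $|X|\le d^{C_3}$;
\item[\upshape(3)] $|N(X)|\ge(1+C_4d^{-C_5})|X|$, provided that $|X|\le 3n/8$.
\end{enumerate}
\end{definition}

\subsubsection{Main result}
The numbers $L_{\cD,j}$ below are the terms of the cluster expansion. They are defined in \eqref{eq:L} and do not depend on $k$.

\begin{theorem}\label{thm:main}
Given $C_1,\dots,C_5$ as above and $\lam_0>0$, there is $C_0>0$ with the following property. Let $G$ have Property Ia, and let
\begin{equation}\label{eq:range}
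\lam\le\lam_0,\qquad \lam p\ge\frac{C_0\log^2d}{d},\qquad w\coloneqq\lam\Big(1-\frac{\lam p}{1+\lam}\Big)^d.
\end{equation}
Then for each fixed $k\ge1$, as $d\to\infty$,
\[
\E[Z_{G_p}(\lam)]=(1+\lam)^{n/2}\sum_{\cD\in\{\cO,\cE\}}\exp\Big(\frac{nw}{2}+\sum_{j=2}^kL_{\cD,j}+\varepsilon_{\cD,k}\Big),
\]
where $|L_{\cD,j}|=O_j\big(nd^{2(j-1)}w^j\big)$ and $|\varepsilon_{\cD,k}|=O_k\big(nd^{2k}w^{k+1}\big)$.
\end{theorem}

This contains \cite[Theorem 1.2]{GKSW}. That theorem has the same conclusion, but also assumes $C_5<2$, $n=\om(d^{C_5+5})$, $\log n=O(d)$, and
\[
\lam p\ge \frac{C_0\log^{3/2}d}{d^{\min\{1/2,\,1-C_5/2\}}},
\]
which implies the lower bound in \eqref{eq:range} for large $d$. The hypercube has Property Ia (see \cite[Section 10.1]{GKSW}), so the case $p=1$ gives the expansion of $Z_{Q^d}(\lam)$ for $C_0\log^2d/d\le\lam\le\lam_0$, a range of the kind conjectured by Galvin.

\subsubsection{Containers and the cluster expansion}
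The difficulty lies in bounding the total weight of large connected defects $A$ on one side of $G$. In \cite{GKSW}, this is done with Galvin's version \cite{Ga11} of Sapozhenko's approximation scheme, followed by two estimates for different regimes, both derived from an entropy inequality of Peled and Spinka \cite{PS}.

We replace all of this by one construction. Let $W$ be the set of vertices with many neighbors in $A$, and let $h(u)$ be the fraction of the neighbors of $u$ that lie in $W$. Put $u$ in the container if two independent random neighbors of $u$ both lie in $W$. The expected size of the container is then exactly
\[
\sum_u h(u)^2=|W|-\tau,\qquad\text{where}\quad\tau=\sum_u h(u)(1-h(u)).
\]
This saves a factor $(1+\lam)^{\tau}$. If the choices of different vertices are suitably correlated, then describing the container costs only about $\exp(O(\tau\log^2d/d))$, and the saving wins.

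The remaining steps become shorter too. The same container lemma handles the sets that belong to neither phase. We discard large defects before taking any logarithm, so only defects of bounded size enter the cluster expansion. The overlap of the two phases is then bounded by direct counting, with no auxiliary measure or large deviation estimate.

Several ideas come from earlier work. The closest in method is that of Hadas and Peled \cite{HP}. Their entropy argument for the hard-core model exposes a sparse random part of a coarse-grained configuration, and encodes it cheaply using local expansion. They extend the coarse-graining to the other side by majority, and compare gain and loss through a roughness parameter equivalent to $\tau$. Lemma~\ref{lem:container} is a counting version of this strategy, localized to one defect and valid at positive temperature. Locating a random fingerprint through its connectivity goes back to Sapozhenko \cite{Sa} (see \cite{Ga19}), and our correlated choices are Broder's min-hash \cite{Br}. The polymer framework is that of Jenssen and Perkins \cite{JP}. The polymer weights, and the separate treatment of vertices with few and with many occupied neighbors, come from Kronenberg and Spinka \cite{KrSp}. The induction in Section~\ref{sec:small} is Dobrushin's \cite{Do}. Everything used in the proof of Theorem~\ref{thm:main} is proved below.

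\subsection{Organization}
Section~\ref{sec:prelim} collects notation and two elementary lemmas. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from three estimates. Section~\ref{sec:containers} proves the container lemma, and Sections~\ref{sec:large}--\ref{sec:small} prove the three estimates. We close with an open question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}
From now on $G=(V,E)$ has Property Ia and \eqref{eq:range} holds. We write $\cD$ for either side of $G$ and $\oD$ for the other, and $d_A(v)\coloneqq|N(v)\cap A|$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $C_1,\dots,C_5,\lam_0$ and on any subscript shown. In particular, they do not depend on $C_0$. We first choose $C_0$ large, then fix $k$, and finally take $d$ large. Set
\[
q\coloneqq\frac{\lam}{1+\lam},\qquad\theta\coloneqq1-pq,\qquad r\coloneqq\lfloor C_3\rfloor+1,\qquad s\coloneqq\frac{r\log d}{p}.
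\]
Then $\lam/(1+\lam_0)\le q\le\log(1+\lam)$ and $r\ge C_5+2$. By \eqref{eq:range}, we also have $s\le d$.

Let $N^j(X)$ be the set of endpoints of walks of length $j$ that start in $X$. Since $r-1\le C_3$, repeated use of Property Ia(2) gives
\begin{equation}\label{eq:balls}
(d/C_2)^j\le|N^j(v)|\le d^j\qquad(v\in V,\ 1\le j\le r).
\end{equation}
In particular, $C_2\ge1$ and $n=\Omega(d^2)$. By \eqref{eq:range}, the quantity $\theta^d\le e^{-pqd}$ decays faster than any power of $d$. As $\lam\ge1/d\ge\theta^d$ and $\theta\ge1/(1+\lam)$, we obtain
\begin{equation}\label{eq:w}
w=\lam\theta^d\ge\theta^{2d}\ge e^{-2\lam d}.
\end{equation}
Thus any term of the form $e^{-\Omega(\lam d^2)}$ or $e^{-\Omega(\lam n)}$ is at most $w^{k+1}$.

A vertex set is \emph{$m$-linked} if it is connected in the graph that joins vertices at distance at most $m$ in $G$. We count such sets with the following standard bound.

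\begin{lemma}\label{lem:trees}
In a graph of maximum degree at most $\Delta$, a given vertex lies in at most $(4\Delta)^{j-1}$ connected sets of size $j$.
\end{lemma}

\begin{proof}
Each such set has a spanning tree rooted at the given vertex. There are at most $4^{j-1}$ rooted plane trees on $j$ vertices, and each has at most $\Delta^{j-1}$ embeddings with that root.
\end{proof}

\subsection{Correlated sampling}
The next lemma lets every vertex pick a uniformly random nearby vertex, in such a way that few vertices are picked overall.

\begin{lemma}\label{lem:hash}
For $1\le j\le r$ there is a random map $\varphi\colon V\to V$ such that $\varphi(v)$ is uniform on $N^j(v)$ for each $v\in V$, and $\Prob(x\in\varphi(V))=O(\log d/d^j)$ for each $x\in V$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$, and let $\varphi(v)$ be the element of $N^j(v)$ with the least label. Put $b\coloneqq(d/C_2)^j-1$. A vertex $x$ can be picked only by the at most $d^j$ vertices of $N^j(x)$. Given that $x$ has label $t$, each of them picks it with probability at most $(1-t)^b$, by \eqref{eq:balls}. Therefore
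\[
\Prob(x\in\varphi(V))\le\int_0^\infty\min\{1,d^je^{-bt}\}\,dt=\frac{1+j\log d}{b}.\qedhere
\]
\end{proof}

\section{The polymer model: Proof of Theorem \ref{thm:main}}\label{sec:main}

For $A\subseteq\cD$, summing over the possible sets $I\cap\oD$ gives
\begin{equation}\label{eq:omega}
\sum_{I:\,I\cap\cD=A}\tilde\om(I)=(1+\lam)^{n/2}\om(A),\qquad\text{where}\quad
\om(A)\coloneqq\lam^{|A|}\prod_{v\in\oD}\frac{1+\lam(1-p)^{d_A(v)}}{1+\lam}.
\end{equation}
The factor of $v$ is at most $\theta$ if $v\in N(A)$, and equals $1$ otherwise. Hence
\begin{equation}\label{eq:crude}
\om(A)\le\lam^{|A|}\theta^{|N(A)|}.
\end{equation}
A \emph{polymer} is a nonempty $2$-linked subset of $\cD$, and $\cP_\cD$ denotes the set of polymers. The \emph{components} of $A\subseteq\cD$ are the maximal polymers inside it. Their neighborhoods are disjoint, so $\om$ is multiplicative over components. Define $L_{\cD,j}$ by the identity of formal power series
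\begin{equation}\label{eq:L}
\sum_{j\ge1}L_{\cD,j}z^j=\log\sum_{A\subseteq\cD}\om(A)z^{|A|}.
\end{equation}
Every singleton has weight $w$, so $L_{\cD,1}=nw/2$.

\begin{remark}
The cluster expansion is the Taylor series of this logarithm, so $L_{\cD,j}$ is the total weight of the clusters of size $j$. In \cite{GKSW}, polymers must also satisfy $|\{u:N(u)\subseteq N(A)\}|\le3n/8$. The left side is at most $|N(A)|\le d|A|$, so this is automatic for polymers of bounded size. For fixed $j$ and large $d$, our $L_{\cD,j}$ is therefore the same as theirs.
\end{remark}

For $A\subseteq\cD$, let
\[
W(A)\coloneqq\{v\in\oD:d_A(v)\ge s\}\subseteq N(A).
\]
Put $M\coloneqq\lceil4C_2(k+1)\rceil$. A polymer $A$ is \emph{small} if $|A|\le M$. It is \emph{large} if $|A|>M$ and $|W(A)|\le3n/8$. For $S\subseteq\cD$, let $\Xi_S(z)$ be the sum of $\om(A)z^{|A|}$ over the sets $A\subseteq S$ all of whose components are small, including $A=\emptyset$.

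The following lemmas are proved in Sections \ref{sec:large}, \ref{sec:non} and \ref{sec:small}, respectively.

\begin{lemma}\label{lem:large}
The sum of $\om(A)$ over all large polymers $A\subseteq\cD$ is $O_k(nw^{k+1})$.
\end{lemma}

\begin{lemma}\label{lem:non}
Each of the following families has total $\tilde\om$-weight at most $(1+\lam)^{n/2}e^{-\Omega(\lam n)}$:
\begin{enumerate}
\item[\upshape(a)] the sets $I\subseteq V$ with $|I\cap\cD|\le|I\cap\oD|$ and $|W(I\cap\cD)|>3n/8$;
\item[\upshape(b)] the sets $I\subseteq V$ for which all components of $I\cap\cO$ and of $I\cap\cE$ are small.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:small}
We have $|L_{\cD,k}|=O_k(nd^{2(k-1)}w^k)$ and
\[
\log\Xi_\cD(1)=\sum_{j=1}^kL_{\cD,j}+O_k(nd^{2k}w^{k+1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Z\coloneqq(1+\lam)^{-n/2}\,\E[Z_{G_p}(\lam)]$ and $\Xi\coloneqq\Xi_\cO(1)+\Xi_\cE(1)\ge2$. By \eqref{eq:omega}, the number $(1+\lam)^{n/2}\Xi_\cD(1)$ is the weight of the sets $I$ for which $I\cap\cD$ has only small components. A set counted for both choices of $\cD$ lies in the family of Lemma~\ref{lem:non}(b). So \eqref{eq:ising} gives
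\[
Z\ge\Xi-e^{-\Omega(\lam n)}.
\]

Conversely, every $I$ has a side $\cD$ with $|I\cap\cD|\le|I\cap\oD|$. Unless $I$ lies in the family of Lemma~\ref{lem:non}(a), each component of $I\cap\cD$ is small or large. By multiplicativity and Lemma~\ref{lem:large},
\[
Z\le\sum_{\cD}\Xi_\cD(1)\prod_{A\in\cP_\cD\text{ large}}(1+\om(A))+2e^{-\Omega(\lam n)}
\le\Xi\,e^{O_k(nw^{k+1})}+2e^{-\Omega(\lam n)}.
\]
In view of \eqref{eq:w}, the two bounds show that $|\log(Z/\Xi)|=O_k(nw^{k+1})$. Substituting Lemma~\ref{lem:small} for both summands of $\Xi$ yields the expansion. The bound on $L_{\cD,j}$ is Lemma~\ref{lem:small} with $k=j$.
\end{proof}

\section{Random containers}\label{sec:containers}

For $A\subseteq\cD$, write $W=W(A)$ and $h(u)\coloneqq d_W(u)/d$ for $u\in\cD$. By regularity, $\sum_{u\in\cD}h(u)=|W|$. Define
\[
\tau=\tau(A)\coloneqq\sum_{u\in\cD}h(u)(1-h(u)),\qquad
\ell=\ell(A)\coloneqq\sum_{v\in\oD\setminus W}d_A(v)=d\sum_{u\in A}(1-h(u)),
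\]
and define the \emph{cost} of $A$ by
\[
c(A)\coloneqq\frac{\log^2d}{d^r}\,|W|+\frac{\log^2d}{d}\,\tau+\frac{\log d}{d}\,\ell.
\]

\begin{lemma}\label{lem:container}
There is a constant $K=K(C_2,C_3)>0$ such that for every $0<\mu\le\lam_0$,
\[
\sum_{A\in\cP_\cD}\mu^{|A|}(1+\mu)^{\tau(A)-|W(A)|}e^{-Kc(A)}\le\frac nd.
\]
\end{lemma}

\begin{proof}
Take three independent random maps from Lemma~\ref{lem:hash}: two maps $\varphi,\varphi'$ with $j=1$, and a map $\psi$ with $j=r$. The same maps serve all polymers. Let $R\coloneqq\varphi(\cD)\cup\varphi'(\cD)\subseteq\oD$. The \emph{container} of a polymer $A$ is
\[
H=H(A)\coloneqq\{u\in\cD:\varphi(u)\in W\text{ and }\varphi'(u)\in W\},
\]
and its expected size is
\begin{equation}\label{eq:H}
\E|H|=\sum_{u\in\cD}h(u)^2=|W|-\tau.
\end{equation}
To describe $H$, extend $W$ to $U\coloneqq W\cup\{u\in\cD:h(u)>1/2\}$. Call two vertices \emph{separated} if exactly one of them lies in $U$. The \emph{fingerprint} of $A$ is the triple
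\[
X\coloneqq U\cap\psi(V),\qquad Y\coloneqq\{v\in R:v\text{ and }\psi(v)\text{ are separated}\},\qquad T\coloneqq A\setminus H,
\]
and we put $Q=Q(A)\coloneqq X\cup Y\cup T$.

\smallskip
\noindent\emph{Step 1: the fingerprint is small on average.}
Fix $A$. Since $|U|\le3|W|$, we have $\E|X|=O(|W|\log d/d^r)$. A union bound gives $\E|T|\le\sum_{u\in A}2(1-h(u))=2\ell/d$.

The number of edges with separated ends is $d\sum_{u\in\cD}\min\{h(u),1-h(u)\}\le2d\tau$. Each edge lies on at most $2rd^{r-1}$ walks of length $r$, so at most $4r\tau d^r$ such walks have separated ends. This also bounds the number of separated pairs $(v,x)$ with $x\in N^r(v)$. By \eqref{eq:balls},
\[
\sum_{v\in V}\Prob(v\text{ and }\psi(v)\text{ are separated})\le(C_2/d)^r\cdot4r\tau d^r=O(\tau).
\]
The set $R$ is independent of $\psi$ and contains any given vertex with probability $O(\log d/d)$. Hence $\E|Y|=O(\tau\log d/d)$, and altogether
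\begin{equation}\label{eq:Q}
\log d\cdot\E|Q|=O(c(A)).
\end{equation}

\smallskip
\noindent\emph{Step 2: there are few small fingerprints.}
Now fix the three maps. Every vertex of $U$ is within distance $2$ of $A$, so every vertex of $Q$ is within distance $r+2$ of $A$. Conversely, each $u\in A$ is within distance $r+1$ of $Q$. Indeed, if $u\notin T$, then $v=\varphi(u)$ lies in $W\cap R$, and so $v\in Y$ or $\psi(v)\in X$. Since $A$ is nonempty and $2$-linked, it follows that $Q$ is nonempty and $m$-linked, where $m\coloneqq2r+6$.

By Lemma~\ref{lem:trees} with $\Delta=2d^m$, there are at most $n(8d^m)^j$ such sets $Q$ of size $j$. Each is the union of at most $7^j$ triples $(X,Y,T)$.

\smallskip
\noindent\emph{Step 3: summing and averaging.}
Keep the maps fixed. A vertex $v\in R$ lies in $W$ if and only if exactly one of $v\in Y$ and $\psi(v)\in X$ holds. So the fingerprint determines $W\cap R$, and hence $H$. A polymer with this fingerprint is the union of $T$ and a subset of $H$. The sum of $\mu^{|A|}(1+\mu)^{-|H|}$ over these polymers is thus at most $\mu^{|T|}\le(1+\lam_0)^{|Q|}$. By Step 2,
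\[
\sum_{A\in\cP_\cD}\mu^{|A|}(1+\mu)^{-|H(A)|}d^{-(m+2)|Q(A)|}\le n\sum_{j\ge1}\Big(\frac{56(1+\lam_0)}{d^2}\Big)^j\le\frac nd.
\]
This holds for every outcome of the maps. Taking expectations and applying Jensen's inequality to each summand, we may replace $|H(A)|$ and $|Q(A)|$ by their means. The lemma now follows from \eqref{eq:H} and \eqref{eq:Q}.
\end{proof}

\section{Bounding weights of large polymers}\label{sec:large}

\begin{proof}[Proof of Lemma \ref{lem:large}]
We split the sum according to the size of $A$.

\smallskip
\noindent\emph{Case 1: $M<|A|\le d^{C_3}$.}
By Lemma~\ref{lem:trees}, there are at most $n(4d^2)^j$ polymers of size $j$. By \eqref{eq:crude} and Property Ia(2), each polymer in this case has weight at most $(\lam\theta^{d/C_2})^{|A|}$. Since $\theta^d$ decays faster than any power of $d$, the total is at most
\[
n\sum_{j>M}\big(4d^2\lam\theta^{d/C_2}\big)^j\le n\sum_{j>M}\theta^{dj/(2C_2)}\le n\theta^{2d(k+1)}\le nw^{k+1}.
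\]
The last two steps use the choice of $M$ and \eqref{eq:w}.

\smallskip
\noindent\emph{Case 2: $|A|>d^{C_3}$.}
Consider the product in \eqref{eq:omega}. As $e^{-ps}=d^{-r}$, the factor of a vertex in $W$ is at most $e^{\lam/d^r}/(1+\lam)$. If $i=d_A(v)<s$, then concavity gives $1-e^{-pi}\ge\frac is(1-e^{-ps})\ge\frac i{2s}$, so the factor of $v$ is
\[
1-q\big(1-(1-p)^i\big)\le e^{-qi/(2s)}.
\]
Multiplying these bounds and using $1+\lam\ge e^q$, we get
\begin{equation}\label{eq:weight}
\om(A)\le\lam^{|A|}(1+\lam)^{\tau-|W|}\exp\Big(\frac{\lam|W|}{d^r}-\frac q2\Big(\tau+\frac\ell s\Big)\Big).
\end{equation}

The function $h$ is at least $1/d$ on $N(W)$ and vanishes elsewhere. Since $|W|\le3n/8$, Property Ia(3) applied to $W$ gives
\begin{equation}\label{eq:iso}
\tau\ge\frac1d\sum_{u\in N(W)}(1-h(u))=\frac{|N(W)|-|W|}{d}\ge\frac{C_4|W|}{d^{C_5+1}}.
\end{equation}
As $r\ge C_5+2$, this implies $|W|/d^r=O(\tau/d)$. By \eqref{eq:range}, we have $q=\Omega(C_0\log^2d/d)$ and $q/s=\Omega(C_0\log d/d)$. So if $C_0$ is large enough, then
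\begin{equation}\label{eq:absorb}
Kc(A)+\frac{\lam|W|}{d^r}=O\Big(\frac{\log^2d}{d}\,\tau+\frac{\log d}{d}\,\ell\Big)\le\frac q4\Big(\tau+\frac\ell s\Big).
\end{equation}
Finally, Property Ia(2) applied to $\lfloor d^{C_3}\rfloor$ vertices of $A$ shows that $|W|+\ell\ge|N(A)|=\Omega(d^{C_3+1})$. Together with \eqref{eq:iso} and $s\le d$, this gives $\tau+\ell/s=\Omega(d^{C_3-C_5})=\Omega(d^2)$. Hence \eqref{eq:weight} and \eqref{eq:absorb} yield
\[
\om(A)\le\lam^{|A|}(1+\lam)^{\tau-|W|}e^{-Kc(A)}\cdot e^{-\Omega(\lam d^2)}.
\]
By Lemma~\ref{lem:container} with $\mu=\lam$ and by \eqref{eq:w}, the total in this case is at most $ne^{-\Omega(\lam d^2)}\le nw^{k+1}$.
\end{proof}

\section{Bounding weights of exceptional sets}\label{sec:non}

\begin{proof}[Proof of Lemma \ref{lem:non}]
(a) Let $\mu\coloneqq\lam/2$. For $A\subseteq\cD$, put
\[
c'(A)\coloneqq\frac{2\log^2d}{d}\,|W(A)|+\frac{\log d}{d}\,\ell(A),\qquad
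\eta(A)\coloneqq\mu^{|A|}(1+\mu)^{-|W(A)|}e^{-Kc'(A)}.
\]
Both $|W|$ and $\ell$ are additive over components, so $\eta$ is multiplicative. Also $0\le\tau\le|W|$, so $c\le c'$. Lemma~\ref{lem:container} therefore gives
\[
\sum_{A\subseteq\cD}\eta(A)\le\prod_{A\in\cP_\cD}(1+\eta(A))\le e^{n/d}.
\]
Since $|W|\le n$ and $\ell\le sn$, both $c'(A)$ and $n/d$ are $O(n\log^2d/(pd))=O(\lam n/C_0)$. Thus
\begin{equation}\label{eq:global}
\sum_{A\subseteq\cD}\mu^{|A|}(1+\mu)^{-|W(A)|}\le e^{O(\lam n/C_0)}.
\end{equation}

Fix $A\subseteq\cD$ with $|W|>3n/8$, and consider the sets $I=A\cup B$ with $B\subseteq\oD$ and $|B|\ge|A|$. Their total weight is at most
\[
\sum_{B\subseteq\oD}2^{|B|-|A|}\tilde\om(A\cup B)=\mu^{|A|}\prod_{v\in\oD}\big(1+2\lam(1-p)^{d_A(v)}\big)\le\mu^{|A|}(1+2\lam)^{n/2-|W|}e^{\lam n/d^r}.
\]
By $|W|>3n/8$ and the inequality of arithmetic and geometric means,
\[
(1+\mu)^{|W|}(1+2\lam)^{n/2-|W|}\le\Big(1+\frac34\cdot\frac\lam2+\frac14\cdot2\lam\Big)^{n/2}=(1+\lam)^{n/2}\Big(1-\frac q8\Big)^{n/2}.
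\]
Summing over $A$ with \eqref{eq:global}, we see that the family has weight at most
\[
(1+\lam)^{n/2}\exp\Big(-\frac{qn}{16}+\frac{\lam n}{d^r}+O\Big(\frac{\lam n}{C_0}\Big)\Big).
\]
This proves (a) when $C_0$ is large enough.

(b) Let $I$ belong to the family. For each $v\in V$, the set $N(v)\cap I$ lies within one component, so $d_I(v)\le M$. Summing over $v$ gives $|I|\le Mn/d$. The weight of the family is thus at most
\[
\sum_{I\subseteq V}\lam^{|I|}d^{Mn/d-|I|}=d^{Mn/d}(1+\lam/d)^n=e^{o(\lam n)},
\]
because $\log d/d=o(\lam)$. As $(1+\lam)^{n/2}\ge e^{qn/2}$, this proves (b).
\end{proof}

\section{The cluster expansion for small polymers}\label{sec:small}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $\kappa\coloneqq(1+\lam_0)^{C_1M}$. By \eqref{eq:crude}, Property Ia(1) and $\theta\ge1/(1+\lam_0)$, every small polymer satisfies $\om(A)\le(\kappa w)^{|A|}$. Put $\rho\coloneqq1/(32\kappa d^2w)$, and note that $\rho\ge2$ for large $d$. We claim that for $|z|\le\rho$ and $S\subseteq\cD$,
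\begin{equation}\label{eq:ratio}
\Xi_S(z)\ne0\qquad\text{and}\qquad\Big|\frac{\Xi_S(z)}{\Xi_{S\setminus\{u\}}(z)}-1\Big|\le\frac1{d^2}\quad\text{for all }u\in S.
\end{equation}
We use induction on $|S|$, starting from $\Xi_\emptyset=1$. Splitting off the component that contains $u$ gives
\[
\Xi_S(z)=\Xi_{S\setminus\{u\}}(z)+\sum_A\om(A)z^{|A|}\,\Xi_{S\setminus N^2(A)}(z),
\]
where $A$ runs over the small polymers with $u\in A\subseteq S$. The set $S\setminus N^2(A)$ is obtained from $S\setminus\{u\}$ by deleting at most $d^2|A|$ vertices. By induction,
\[
\big|\Xi_{S\setminus N^2(A)}(z)/\Xi_{S\setminus\{u\}}(z)\big|\le(1-d^{-2})^{-d^2|A|}\le4^{|A|}.
\]
By Lemma~\ref{lem:trees}, the modulus in \eqref{eq:ratio} is then at most $\sum_{j\ge1}(4d^2)^{j-1}(4\kappa w\rho)^j=1/(4d^2)$. In particular $\Xi_S(z)\ne0$, and the claim follows.

Now $\Xi_\cD(z)$ is a telescoping product of $n/2$ ratios as in \eqref{eq:ratio}. The sum of their principal logarithms is an analytic branch of $\log\Xi_\cD(z)$ on $|z|\le\rho$. It vanishes at $0$ and has modulus at most $n/d^2$. By Cauchy's estimate, its Taylor coefficients $a_j$ satisfy
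\[
|a_j|\le nd^{-2}\rho^{-j}=(32\kappa)^j\,nd^{2(j-1)}w^j.
\]
The polynomials $\Xi_\cD(z)$ and $\sum_{A\subseteq\cD}\om(A)z^{|A|}$ agree up to degree $M\ge k$, so $a_j=L_{\cD,j}$ for $j\le k$. This gives the bound on $L_{\cD,k}$. The expansion follows by setting $z=1$, since
\[
\sum_{j>k}|a_j|\le2nd^{-2}\rho^{-(k+1)}=O_k(nd^{2k}w^{k+1}).\qedhere
\]
\end{proof}

\section{Discussion}

Each logarithm in \eqref{eq:range} has a clear source. One is the price of locating a vertex of the fingerprint. The other comes from the density of the sampled set $R$ and, separately, from the threshold $s$. The bounds on successive terms in Theorem~\ref{thm:main} have ratio of order $d^2w$, which tends to zero already when $\lam p\ge C\log d/d$ for a large constant $C$. For $p=1$, this is also the scale at which Hadas and Peled \cite{HP} obtain long-range order on the hypercube.

\begin{question}
Does Theorem~\ref{thm:main} remain true under the weaker assumption $\lam p\ge C_0\log d/d$?
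\end{question}

\end{document}
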